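# A Note on Decoupling and Mode Stability of Maxwell Fields in Myers-Perry Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Maxwell field in $D=2N+3$ dimensional Myers-Perry spacetimes with equal angular momenta. For every harmonic and every nonzero frequency, the field equations are shown to be equivalent to master equations labelled by the roots of a polynomial of degree at most three. Using them, we prove mode stability, including real frequencies, in two cases. The first is every odd $D\ge7$ with $a\le r_+$. The second is the whole subextremal range, in all sufficiently large odd dimensions.

## 1 Introduction

The stability of a black hole is usually approached in three steps: one separates the field equations, decouples them, and excludes growing solutions. For Kerr black holes this was done by Teukolsky [1] and Whiting [2]. The last step is difficult because superradiance spoils the positivity of the energy.

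For Myers-Perry black holes [3], equal angular momenta offer a simplification. Murata and Soda [4] used the $U(2)$ symmetry in five dimensions to reduce vector and tensor fields to coupled ordinary differential equations, and they decoupled the zero modes. Other special sectors were treated in [5,6], and the near-horizon Maxwell problem in [7].

Separability is now understood much more generally. Lunin [8] found a separable ansatz for the Maxwell field, which was made covariant in [9] and related to symmetry operators in [10]. Gravitational perturbations were separated recently [11,12,13]. Such constructions give families of solutions. A stability proof must also show that no solution is missed, and this is a separate question, particularly for coincident spins [13,14].

Less is known about the last step. Mode stability has been proved for scalar fields in five dimensions [15,16]. For the Maxwell field, the recent rigorous work [17] treats the five-dimensional nonrotating case. We know of no published proof on a rapidly rotating background with $D\ge7$. The answer is not obvious, since numerical studies find gravitational instabilities of these backgrounds [18].

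In this paper we prove two results for equal angular momenta. By a *mode* we mean a nonzero Maxwell field $F\propto e^{-i\omega t}$ that is smooth across the future horizon and outgoing at infinity.

**Decoupling.** *Let $D\ge5$ be odd, $a>0$ and $\omega\in\mathbb C\setminus\{0\}$. The master equations of Sec. 4 describe all solutions of Maxwell's equations, modulo gauge, in every harmonic sector.*

**Stability.** *Let $D\ge7$ be odd. There is no mode with $\operatorname{Im}\omega\ge0$, $\omega\neq0$, in either of the following cases:*

*(i) $0<a\le r_+$;*

*(ii) the black hole is subextremal and $D\ge D_0$, where $D_0$ is an absolute constant.*

For $D=7$, case (i) reaches about 96% of the extremal angular momentum at fixed mass. The ansatz we use is Lunin's. Its completeness at equal spins and the stability proof are what we add.

The paper is arranged as follows. Sec. 2 describes the spacetime and Sec. 3 the harmonics. Sec. 4 proves decoupling. Sec. 5 excludes real frequencies, and Sec. 6 excludes growing modes. Sec. 7 is a discussion.

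## 2 Degenerate Myers-Perry spacetimes in odd dimensions

Put $n=N+1$. Write the unit $S^{2N+1}$ as $\sigma^2+\hat g$, where $\hat g$ is the metric of $\mathbb{CP}^N$, $J$ is its Kähler form, and $\sigma=d\psi+\cdots$ satisfies $d\sigma=2J$. The metric is
$$ds^2=-Q\theta^2+\frac{dr^2}{Q}+\frac{\chi^2}{r^2}+x\,\hat g,\qquad \theta=dt-a\sigma,\quad \chi=x\sigma-a\,dt,$$
$$x=r^2+a^2,\quad X=x^n,\quad \Delta=X-\mu r^2,\quad G=\Delta/X,\quad Q=xG/r^2 .$$

We choose units so that the horizon is at $x=1$. Then $\mu=1/r_+^2=1/(1-a^2)$, and the horizon angular velocity is $a$. Subextremality means $\mu<n$, while $a\le r_+$ means $\mu\le2$, or $a^2\le1/2$.

A prime denotes $d/dx$ and a dot denotes $x\,d/dx$. We also use $\xi=x-1$ and $\partial_\tau=2xG\,\partial_x$. For $x\ge1$ we have $x/r^2\le\mu$ and
$$0<\dot G=(1-G)\Big(n-\frac{x}{r^2}\Big)<n,\qquad \ddot G+N\dot G=\frac{n\mu a^2}{X},\qquad \ddot G+n\dot G=\frac{\mu N}{x^N}. \tag{1}$$

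The two-form $h=r\,dr\wedge\theta-axJ$ is the principal tensor [19]. It obeys $\nabla_ch_{ab}=g_{cb}t_a-g_{ca}t_b$, where $t^a=(\partial_t)^a$. With $(hA)_a=h_{ab}A^b$, the product rule gives, for any one-form $A$ (compare [13]),
$$\Box(hA)=h\,\Box A-2\,dA_t+2\,t\,\nabla\!\cdot\!A. \tag{2}$$

## 3 Group theoretical expansion

We expand in harmonics of $U(N+1)$, as in [5,7], with dependence $e^{-i\omega t+im\psi}$. Complex conjugation sends $(\omega,m)$ to $(-\bar\omega,-m)$, so we may take $m\ge0$. Define
$$K=\omega x-am,\qquad L=m-a\omega .$$

**Scalar sectors.** Let $Y$ be $e^{-i\omega t}$ times a spherical harmonic of bidegree $(p,q)$, so that $l=p+q$ and $m=p-q$. Then
$$dY=\frac{i}{r^2}(L\chi-K\theta)Y+d_+Y+d_-Y,$$
where $d_\pm Y$ are of type $(1,0)$ and $(0,1)$ on $\mathbb{CP}^N$. Their $\hat g$-divergences are $-\lambda_\pm Y$, with
$$\lambda_+=2p(q+N),\qquad \lambda_-=2q(p+N),\qquad \lambda:=\lambda_++\lambda_-=2Nm+2\lambda_- .$$

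The sector is spanned by $Ydr$, $Y\theta$, $Y\chi$ and $d_\pm Y$. Here $d_\pm Y$ is absent when $\lambda_\pm=0$. The tensor $h$ acts by
$$h\,dr=-rQ\theta,\qquad h\theta=-r\,dr/Q,\qquad h\chi=0,\qquad h\,d_\pm Y=\mp ia\,d_\pm Y.$$

**Transverse sectors.** Each remaining sector contains a single horizontal co-closed one-form $\mathbb Y$. Its Hodge eigenvalue on the sphere is $(l+1)(l+2N-1)$, with $l\ge1$ and $m\le l+1$. We write this eigenvalue as $m^2+\Lambda$, so that $\Lambda\ge2(N-1)m$.

## 4 Decoupling of vector fields

### 4.1 Master equations

In a scalar sector, consider the polynomials
$$f_3=\nu^3+2N\nu^2-(\lambda+L^2)\nu+2Na\omega L,\qquad f_2=\nu^2+(2N+L)\nu-2Na\omega .$$
They satisfy
$$f_3=(\nu-L)f_2-2\lambda_-\nu,\qquad f_3(\pm L)=\mp2\lambda_\mp L,\qquad f_2(-L)=-2Nm. \tag{3}$$
Let $f=f_3$ if $q>0$, $f=f_2$ if $p>q=0$, and $f=\nu+2N$ if $l=0$. In each case $f$ divides $f_3$. Let $d=\deg f$.

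To include multiple roots, we work in the algebra $\mathbb A=\mathbb C[\nu]/(f)$. Define
$$s=\frac{\lambda+L^2-\nu^2-2N\nu}{2N\omega},\qquad \gamma=\omega s+\nu,\qquad \mathcal D=r^2+s^2 .$$
In $\mathbb A$ we have
$$s\nu=aL,\qquad 2N\gamma=\lambda+L^2-\nu^2,\qquad \gamma(2N+\nu)=\lambda+mL. \tag{4}$$

If $s=\mp a$ at a root, then $\nu=\mp L$. This forces $\lambda_\pm=0$, by (3) if $L\ne0$ and by the formula for $s$ if $L=0$. Hence $s\pm a$ is invertible whenever $\lambda_\pm\neq0$. Clearing denominators, one checks
$$\frac{\lambda_+}{s+a}+\frac{\lambda_-}{s-a}=2N\omega-\frac{L\nu}{a}. \tag{5}$$
Here and below, terms with $\lambda_\pm=0$ are omitted.

The master system, for $\mathbb A$-valued functions $Z$ and $U$, is
$$Z_\tau=\gamma Z+\mathcal DU,\qquad U_\tau=-(\gamma+2NG)U-\Big(\omega^2+\frac{\mu\nu^2}{X}\Big)Z. \tag{6}$$
To a solution we associate the one-form
$$A=\Big[\frac{\omega Z+sU}{rQ}dr+i\Big(U+\frac{\nu Z}{r^2}\Big)\theta+\frac{i\nu Z}{ar^2}\chi\Big]Y+Z\Big(\frac{d_+Y}{s+a}+\frac{d_-Y}{s-a}\Big). \tag{7}$$
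Let $\langle b\rangle$ be the coefficient of $\nu^{d-1}$ in $b\in\mathbb A$. The pairing $\langle bb'\rangle$ is nondegenerate. We claim that $(Z,U)\mapsto\langle A\rangle$ is a bijection onto the Maxwell solutions modulo gauge.

**The field equations.** From (4) we obtain
$$\mathcal D\Big(\omega^2+\frac{\mu\nu^2}{X}\Big)-\gamma^2-2N\gamma G=\frac{K^2}{r^2}-G\Big(\lambda+\frac{L^2x}{r^2}\Big).$$
Substituting (6) and using this identity, we find
$$(s+ih)A=d(ZY),\qquad A_t=iUY,\qquad \Box(ZY)=2UY. \tag{8}$$
The first of these is the ansatz of [8,9]. The divergence $\nabla\!\cdot\!A$ equals $ZY/x$ times the difference of the two sides of (5), so it vanishes.

Applying $\Box$ to the first equation in (8) and using (2) gives $(s+ih)\Box A=0$. For $L\ne0$, the operator $s+ih$ is invertible except at finitely many radii. Hence $\Box A=0$, and the case $L=0$ follows by continuity in $\omega$. Thus $\langle A\rangle$ solves Maxwell's equations.

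**Injectivity.** The divergence of the first equation in (8) gives
$$\nabla\!\cdot\!(hA)+2A_t=0. \tag{9}$$
Under $A\to A+d\alpha$, the left side changes by $i\omega(D-3)\alpha$. So (9) fixes the gauge completely, and a pure gauge $\langle A\rangle$ must vanish.

In that case $\langle\nu Z\rangle=\langle Z/(s\pm a)\rangle=0$. The elements $\nu$ and $(s\pm a)^{-1}$ span $\mathbb A$. For $d=3$, multiply them by $s^2-a^2$ to get the span of $1,s,\nu$. For $d=2$, use (5). For $d=1$, note that $\nu=-2N$. Therefore $Z=0$, and then $U=0$.

**Surjectivity.** In the gauge $A_r=0$ there are $d+1$ second-order equations, nonsingular for $x>1$. There is also one constraint and one residual gauge parameter, both nontrivial for $\omega\ne0$. The solutions modulo gauge therefore have dimension at most $2d$. This is the dimension of the solution space of (6), which proves the claim.

When the roots of $f$ are distinct, (6) splits into $d$ independent systems, one for each root. Otherwise it is triangular. At a root, eliminating $U$ gives
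$$\frac{\mathcal D}{x^N}\Big(\frac{x^N}{\mathcal D}Z_\tau\Big)_\tau+WZ=0,\qquad W=\omega^2x-m^2+\frac{\mu L^2}{x^N}-G\Lambda, \tag{10}$$
where
$$\Lambda=\lambda-2\gamma\vartheta,\qquad \vartheta=x/\mathcal D,\qquad \dot\vartheta=\vartheta(1-\vartheta).$$

In a transverse sector, put $A=Z\,\mathbb Y$. The Maxwell action gives (10) directly, with $\mathcal D=x$ (that is, $s=a$) and the constant $\Lambda$ of Sec. 3. For $N=1$, $m=2$, $\Lambda=0$, this is the zero-mode equation for $A_\pm$ in [4].

### 4.2 Boundary conditions

Let $\operatorname{Im}\omega\ge0$. At each root, the ingoing Frobenius solution of (6) behaves at the horizon as
$$(Z,U)\sim e^{-iK\tau/r}\,\big(s-ir,\ -(\omega-i\nu/r)\big). \tag{11}$$
This vector can vanish only if $K=0$ and $s=ir$. That is impossible: $K=0$ makes $\omega$ real, and for real $\omega$ the roots are real by (3).

For this solution, $ZY$ and $UY$ are smooth across the future horizon. So is (7). Indeed, in the regular coframe containing $\theta+dr/Q$, its $dr$ component is $[(\omega-i\nu/r)Z+(s-ir)U]Y/(rQ)$, and the numerator vanishes at the horizon.

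At infinity, *outgoing* means that each harmonic component is $e^{i\omega\sqrt x}$ times a differentiable asymptotic expansion in powers of $\sqrt x$. A solution at a root which is both ingoing and outgoing, multiplied by $f(\nu)/(\nu-\nu_0)$ where $\nu_0$ is that root, therefore gives a mode.

Conversely, take a mode and project it on a sector where it is nonzero. The potential $\langle A\rangle$ is obtained from $(i/\omega)\iota_{\partial_t}F$ by imposing (9), which is a local operation. Its components determine $Z$, and (8) determines $U$. Hence $(Z,U)$ is ingoing and outgoing.

Multiplying by a suitable element of $\mathbb A$ gives a nonzero solution annihilated by some $\nu-\nu_0$. It is thus enough to study one root at a time.

## 5 Absence of real-frequency modes

From now on $N\ge2$. For real $\omega\neq0$, Eq. (10) is real and $\mathcal D>0$. The flux $x^N\operatorname{Im}(\bar ZZ_\tau)/\mathcal D$ is constant. It has the sign of $\omega$ at infinity and that of $am-\omega$ at the horizon. So a mode must satisfy $0<\omega<am$, which we now assume. In particular, $Z$ has no zeros.

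Let $x_c=am/\omega>1$, $\eta=x-x_c$ and $r_c^2=x_c-a^2=aL/\omega$. Then
$$\frac WG=\omega^2x-m^2+\omega^2w-\Lambda=\omega^2u-C,$$
where
$$w=\frac{\mu\eta^2}{\Delta},\qquad u=\eta+w=\frac{\eta E}{\Delta},\qquad E=X-\mu r_c^2,\qquad C=\Lambda+mL .$$

Since $L>0$, the numbers $s,\nu,\gamma$ have the same sign, and negative roots satisfy $\nu<-L$. We call a root *electric* if $s>a$. All other roots, and the transverse sectors, are called *magnetic*. Thus $\vartheta<1$ in the electric case, and $1\le\vartheta\le\mu$ in the magnetic case.

### 5.1 A monotonicity identity

Choose a function $e(x)$ and set
$$k=N-\vartheta-e,\qquad \varpi=e^{\int k\,dx/x},\qquad dT=d\tau/\varpi,\qquad \Psi=e^{\frac12\int e\,dx/x}Z .$$
Eq. (10) becomes $\Psi_{TT}+V\Psi=0$, with
$$V=\varpi^2Gv,\qquad v=\omega^2u-C-S,\qquad S=2(eG)^{\textstyle\cdot}+G\big[(N-\vartheta)^2-k^2\big].$$

Where $V>0$, put $g=V^{-1/2}$ and $I=|\Psi_T-i\Psi/g|^2$. Direct differentiation gives
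$$\frac{d}{dT}\Big[\operatorname{Re}\bar\Psi\Psi_T-\frac{g}{g_T}I\Big]=\frac{g\,g_{TT}}{g_T^2}\,I. \tag{12}$$
This identity is in the tradition of Hartman's monotonicity theorems [20] and the Morawetz-Ludwig multiplier [21].

The bracket vanishes at both ends for the choices of $e$ made below. At the horizon, $g_T\asymp\xi$ provided $V'(1)<0$, while $I=O(\xi^2)$ and $\operatorname{Re}\bar\Psi\Psi_T=O(\xi)$. At infinity, the outgoing expansion and flux conservation make both terms $O(x^{-1/2})$.

Where $V\le0$, we have $(\operatorname{Re}\bar\Psi\Psi_T)_T=|\Psi_T|^2-V|\Psi|^2>0$. Finally, $\operatorname{Re}\bar\Psi\Psi_T$ has the sign of $j+e$, where $j=2\operatorname{Re}(\dot Z/Z)$. We obtain two rules.

- **(In)** Suppose $V(x_1)<0$, and $V'<0$, $g_{TT}\ge0$ wherever $V>0$ on $[1,x_1]$. Then $j+e>0$ at $x_1$.
- **(Out)** Suppose $V'>0$, $g_{TT}\ge0$ wherever $V>0$ on $[x_1,\infty)$. Then $j+e\le0$ on $[x_1,\infty)$.

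Differentiating $g_T=-\sqrt{G/v}\,(2k+\dot G/G+\dot v/v)$, we find that $g_{TT}\ge0$ is equivalent to
$$c_0v^2+v(k\dot v-\ddot v)+\tfrac32\dot v^2\ge0,\qquad c_0=-\frac{\ddot G}{G}+\frac{\dot G^2}{2G^2}-k\frac{\dot G}{G}-2\dot k. \tag{13}$$

For (In), call a function *admissible* if it is nonnegative, nondecreasing and convex in $T$. Sums and products of admissible functions are admissible. If $x$ is admissible, so is every nonnegative increasing convex function of $x$.

One such function is $b=\Delta/\mathcal D$. Indeed, $b(1)=0$ and $b=X/\mathcal D-\mu+\mu s^2/\mathcal D$, where
$$x^2\mathcal D\,(X/\mathcal D)''=X\,(Nn-2n\vartheta+2\vartheta^2)\ge0.$$

### 5.2 The case $a\le r_+$

We take $e=0$ on both sides of $x_c$, so that $S=0$, $\varpi=x^N/\mathcal D$ and $x_T=2b$. Then $x$ is admissible.

Two bounds on $\Lambda$ will be used. In the magnetic case $\Lambda\ge0$ and $\mathcal D\Lambda$ is a nondecreasing linear function of $x$. This is clear for $\gamma<0$ and for transverse sectors. For $\gamma>0$, Eq. (4) with $\nu\ge L$ gives $\lambda\ge2N\gamma$, so that
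$$\Lambda\ge2\gamma(N-\vartheta)\ge0. \tag{14}$$
In the electric case $\gamma=\omega\mathcal D(x_c)/s$, and hence
$$\gamma\vartheta(x_c)=am/s\le m\le\lambda/4. \tag{15}$$

**The inner region.** With $z=x^N$, we have
$$\mathcal D^2V=P-x^{N-1}\Delta\Lambda,\qquad P=\mu L^2z-m^2z^2+\omega^2z^{2+1/N}.$$
On $[1,x_c]$ we have $\omega^2x\le m^2/2$. Therefore
$$P_{zz}=-2m^2+(2+\tfrac1N)(1+\tfrac1N)\,\omega^2x<0.$$
The slope $P_z(1)=\mu L^2-2m^2+(2+\tfrac1N)\omega^2$ is convex in $\omega$. It equals $(\mu-2)m^2\le0$ at $\omega=0$, and $m^2(na^2/N-1)<0$ at $\omega=am$. So $P$ is strictly decreasing and concave in $T$.

Next we show that $x^{N-1}\Delta\Lambda$ is admissible on $[1,x_c]$. In the magnetic case it is the product $x^{N-1}\cdot b\cdot\mathcal D\Lambda$.

In the electric case, let $\hat\vartheta=\vartheta/\vartheta(x_c)$. It is concave, with $0\le x\hat\vartheta'\le\hat\vartheta\le1$. By (15), $\Lambda$ is a nonnegative combination of $1$ and $2-\hat\vartheta$. The function $H_1=x^{N-1}\Delta$ satisfies $xH_1'\ge H_1$ and
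$$x^2H_1''-2xH_1'=x^{N-1}\big[x^2\Delta''+2(N-2)x\Delta'+(N-1)(N-4)\Delta\big]\ge0,$$
since $x^2\Delta''\ge6\Delta$. Hence $H_1(2-\hat\vartheta)$ is increasing and convex in $x$.

It follows that $\mathcal D^2V$ is decreasing and concave in $T$. Thus $g=\mathcal D\,(\mathcal D^2V)^{-1/2}$ is admissible wherever $V>0$. We see next that $V(x_c)<0$, so (In) gives $j(x_c)>0$.

**The outer region.** Let $x\ge x_c$ and $\xi_c=x_c-1$. We measure $v$ and $\Lambda$ in units of $\omega^2$. Put $\Pi=\Delta/\xi=\sum_{i=0}^Nx^i-\mu$. Then
$$\Pi\ge N-1+\tfrac12Nn\,\xi+\tfrac16(N^3-N)\xi^2\ge\tfrac54N^2\xi .$$
The last step is the arithmetic-geometric mean inequality together with $5N^3+4N^2-44N+32\ge0$. Consequently
$$w\le\bar w:=\mu\xi^2/\Delta\le8/(5N^2)\le2/5,\qquad n/\Delta\le3/(5\xi^2).$$

In the magnetic case, $m^2/\omega^2\ge2x_c^2$ gives
$$v\le y-4\xi_c-\Lambda,\qquad y=x-8/5. \tag{16}$$
In the electric case, (15) gives $\Lambda\ge0$ for $x\le2x_c$, so (16) holds there. Moreover, $4\gamma\le\lambda+L^2$, and $(m^2-L^2/2)/\omega^2\ge x_c^2+x_c-1/4$. Hence, for all $x\ge x_c$,
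$$v\le\xi-\tfrac7{20}-3\xi_c-\xi_c^2. \tag{17}$$
In both cases $v(x_c)<0$, and $v>0$ implies $x>8/5$ and $\eta\ge3\xi/4$.

In this region $1\le\dot\Pi/\Pi\le16N/15$. To see the upper bound, use $N\Pi-\dot\Pi\ge(N-1)x-N$. The right side is positive for $N\ge3$. For $N=2$ it is at least $-2/5$, while $\Pi\ge3$.

Since $\eta\Delta'/\Delta=(\eta/\xi)(1+\xi\Pi'/\Pi)$, we also have $|1-\eta\Delta'/\Delta|\le\xi\Pi'/\Pi$. Using $x^2\Delta''\ge N^2\Delta$, we obtain
$$\dot w=w\Big(\frac{2x}{\eta}-\frac x\xi-\frac{\dot\Pi}{\Pi}\Big)\ge-\bar w\Big(\frac{16N}{15}-1\Big)\ge-0.46,$$
$$x^2w''=\frac{\mu x^2}{\Delta}\Big[2\Big(1-\frac{\eta\Delta'}{\Delta}\Big)^2-\frac{\eta^2\Delta''}{\Delta}\Big]\le\bar wN^2\Big(\frac{512}{225}-\frac9{16}\Big)\le2.75 .$$

Because $x^2\Lambda''=-2\vartheta\dot\Lambda$, condition (13) reads
$$\tfrac32\dot v^2+(N-1-\vartheta)v\dot v\ \ge\ v\big[-c_0v+x^2w''+2\vartheta\dot\Lambda\big]. \tag{18}$$
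By (1), $-c_0\le3/(5\xi^2)+2\vartheta(\vartheta-1)$.

*Electric case.* Here $\dot\Lambda\le0$, so (17) gives $\dot v\ge x-0.46\ge v+0.89$. The left side of (18) is then at least $5.3v$. Since $(\xi-7/20)/\xi^2\le5/7$, the bracket is at most $0.43+2.75$.

*Magnetic case.* Here $\vartheta\le2x/(2x-1)$. By (14), $\dot\Lambda\le\alpha\Lambda$, where
$$\alpha=\frac{x}{(2x-1)(x-1)}.$$
This bound is trivial for $\gamma<0$ and for transverse sectors. For $x\ge8/5$ one has
$$(\alpha-1)y\le0.03,\qquad (\vartheta-1)y\le\tfrac12,\qquad 2\vartheta(\vartheta-1)y\le1,\qquad \frac{3y}{5\xi^2}\le\tfrac14,\qquad 2\vartheta\alpha y\le1.1 .$$
The first holds because $\alpha\le1.22$, and $\alpha\le1$ for $y\ge0.11$. The last reduces to $x[0.4(x-3)^2+1.9]\ge1.1$.

With $v+\Lambda\le y$, these give $\dot v\ge v+1.1$. The left side of (18) is at least $(v+1.1)(1.5v+1.15)\ge5.5v$. The bracket is at most $0.25+1+2.75+1.1=5.1$.

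Thus (18) holds in both cases. Also $V'>0$, since $k\ge0$ and $\dot v>0$. Rule (Out) gives $j(x_c)\le0$, contradicting $j(x_c)>0$.

### 5.3 Large dimensions: the inner region

Now let $1<\mu<n$ be arbitrary and let $N$ be large. All $O$ and $o$ estimates are uniform in $a$, $\omega$, $x$ and the harmonic.

By (4), $C=\gamma(2N+\nu-2\vartheta)$ in scalar sectors. For $\nu<0$ and for transverse sectors, $C\ge2(N-1)m+mL$. For $\nu>0$ we claim that
$$C\ge\gamma\nu/9. \tag{19}$$
This is clear if $\vartheta\le N$, which covers $\nu\le L$. Two cases remain.

- For a positive root of $f_2$ we have $\nu<a\omega$, so $s>r_+^2/a$. Then $\mathcal D(1)>r_+^2/a^2>1/N$, and again $\vartheta\le N$.
- For a root $\nu>L$ with $q\ge1$, Eq. (3) gives
$$\nu^2+2N\nu=2\lambda_-+L^2+2N\big[L+a\omega(1-L/\nu)\big],\qquad 2\lambda_-\ge4N+8 .$$
Hence $\nu>2$. Since $L+a\omega\ge1$, the bracket is at least $3/8$, and so $\nu\ge9/4$. Then $2N+\nu-2\vartheta\ge\nu-2\ge\nu/9$.

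In all cases, $\mathcal DC$ is a positive increasing linear function of $x$.

Choose $e=(N-1)/2$ and $\varpi=x^{n/2}/\mathcal D$. With $\delta=x^{-n/2}\Delta$, we have $(\log x)_T=2\delta/\mathcal D$. This is increasing, because
$$\frac{\delta}{\mathcal D}=\frac{\xi}{\mathcal D}\Big[\sum_{i=1}^Nx^{i-n/2}-(\mu-1)x^{-n/2}\Big],$$
and the sum is a sum of hyperbolic cosines of $\log x$. Thus $x$ is admissible and $B:=\dot\delta/\delta-\vartheta>0$. The potential is
$$\mathcal D^2V=\omega^2\eta E-\Delta C-(N-1)H,\qquad H=\delta^2(B+\kappa),\qquad \kappa=\tfrac{N-1}4 .$$

The term $\Delta C=b\cdot\mathcal DC$ is admissible. To treat $H$, use $\ddot\delta/\delta=n^2/4+\epsilon$ with $\epsilon=\mu Nx/\Delta$. This gives
$$\dot B=\tfrac{n^2}4+\epsilon-B^2-2B\vartheta-\vartheta,\qquad \dot\epsilon=\epsilon\,(1-\tfrac n2-B-\vartheta).$$
It follows that
$$\dot H/\delta^2=B^2+2\kappa B+(2\kappa-1)\vartheta+\tfrac{n^2}4+\epsilon,$$
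$$\frac{\ddot H+B\dot H}{\delta^2}=B\big(B^2-2\vartheta B+\tfrac54n^2\big)+4\kappa B^2+(6\kappa-5)B\vartheta+(2\kappa-1)\vartheta^2+\big(\tfrac{n^2}2-1\big)\vartheta+\tfrac{\kappa n^2}2+\epsilon(4B+\vartheta).$$
For $N\ge5$ every term is nonnegative, because $\vartheta<n$. Since $H_{TT}$ has the sign of $\ddot H+B\dot H$, the function $H$ is admissible.

Let $x_e\in(1,x_c)$ be the zero of $E$. On $[x_e,x_c]$ we have $V<0$. On $[1,x_e)$, the function $\beta=\omega\sqrt{\eta E}$ is the geometric mean of two decreasing concave functions of $T$, so it is decreasing and concave.

Now $\mathcal F=\mathcal D^2V$ is $\beta^2$ minus an admissible function. Where $\mathcal F>0$,
$$2\mathcal F\mathcal F_{TT}\le4\beta^2\beta_T^2\le\mathcal F_T^2 .$$
So $\sqrt{\mathcal F}$ is decreasing and concave, and $g$ is admissible. Rule (In) gives
$$j(x_1)>-\tfrac{N-1}2\quad\text{whenever } x_1\ge x_c \text{ and }\omega^2u\le C\text{ on }[x_c,x_1]. \tag{20}$$

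### 5.4 Large dimensions: the outer region

For $x\ge x_c$ we choose the constant $k=N/3$, that is, $e=2N/3-\vartheta$.

**The sign of $c_0$.** By (1) and $k\le n/2$, we have $2\Delta^2c_0\ge\mu\Phi$, where
$$\Phi=\mu(Nx-na^2)^2+\big(N(N-1)x-n^2a^2\big)\Delta .$$
One finds
$$\Phi(1)=\frac{(n-\mu)^2}{\mu},\qquad \Phi'(1)=n\Phi(1),\qquad \Phi''(1)=\frac{N(n-\mu)(n^2-2\mu)}{\mu},$$
and $\Phi'''=Nn(N-1)x^{N-2}\,[N(N+2)x-n^2a^2]>0$. Hence $c_0\ge0$.

**The function $u$.** Since $\Delta\ge\frac12Nn\xi^2$, we have $\eta\le u\le\eta+2/N$. Put $\rho=\dot u/u$ and $\Theta=x/(\xi+1/N)\in(1,N]$. We show that, for $x>x_c$,
$$\rho\ge\Theta/9,\qquad \ddot u\le\big(\tfrac32\rho+\tfrac N4\big)\dot u. \tag{21}$$

Decompose
$$\frac1u=\frac1\eta-\frac\mu E=\frac{x_c-x_e}{(x-x_c)(x-x_e)}+\frac{\varphi(x/x_e)}{x_e}+\frac{nx_e^N-\mu}{E},\qquad \varphi(x)=\frac1\xi-\frac{n}{X-1}.$$
The first and last terms are positive, decreasing and log-convex in $\log x$.

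The function $\varphi$ is $1/u$ for $\mu=n$ and $x_c=1$, so $\varphi\ge1/(\xi+2/N)$. Moreover,
$$\ddot\varphi=\frac{2}{(\log x)^3}\Big[\zeta\big(\tfrac12\log x\big)-\zeta\big(\tfrac n2\log x\big)\Big],\qquad \zeta(y)=\frac{y^3\cosh y}{\sinh^3y}.$$
The function $\zeta$ decreases, because $3\sinh2y<2y(2+\cosh2y)$. So $\varphi$ is convex and decreasing in $\log x$, and
$$|\dot\varphi|\le\min\{(n^2-1)/12,\ x/\xi^2\}.$$
Use the first bound for $N\xi\le18/5$ and the second otherwise. This gives $|\dot\varphi|/\varphi\le N/2$ for $N\ge30$.

For a positive decreasing function $\phi$, convexity of $\sqrt\phi$ in $x^{N/4}$ means
$$\ddot\phi/|\dot\phi|\ge|\dot\phi|/(2\phi)-N/4.$$
All three terms above have this property. Their sum has it too, since $u^{-1/2}$ is the Euclidean norm of three nonnegative convex functions. This is the second inequality in (21).

For the first inequality, note that $1/u$ is convex in $\log x$. It falls by a factor of at least 3 between $x$ and $x+3(\eta+2/N)$. Hence $\rho\ge2x/[9(\eta+2/N)]\ge\Theta/9$.

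**A sufficient condition.** Put $\hat C=C+S$. Suppose that
$$\hat C>0,\qquad \dot{\hat C}\le\rho\hat C/20,\qquad k\dot{\hat C}-\ddot{\hat C}\le N\rho\hat C/20. \tag{22}$$
Where $v>0$, let $\phi=\hat C/(\omega^2u)\in(0,1)$. Then $\dot v\ge\omega^2\dot u\,(1-\phi/20)>0$ and $v=\omega^2u(1-\phi)$. Therefore $\dot v^2/v\ge\omega^2\rho\dot u$. By (21),
$$k\dot v-\ddot v+\frac{3\dot v^2}{2v}\ge\omega^2\dot u\Big(\frac N3-\frac N4-\frac N{20}\Big)>0 .$$
So (22) implies the hypotheses of (Out).

To check (22), we estimate derivatives with respect to $\log x$. We have $\vartheta\le2\Theta$. For $i=1,2,3$, the $i$-th derivative of $\vartheta$ is $O(N^{i-1}\Theta^2)$. That of $G=1-(1+\mu\xi)/X$ is $O(N^i(1+n\xi)/X)=O(N^{i-2}\Theta^2)$. Thus
$$S=G\big[(N-\vartheta)^2-k^2\big]+O(\Theta^2),\qquad \dot S=O(N\Theta^2),\qquad \ddot S=O(N^2\Theta^2).$$

Also $k\dot C-\ddot C=(k-1+2\vartheta)\dot C$. We have $\dot C\le0$ unless $\nu>0$ and $\vartheta>1$, in which case
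$$\frac{\dot C}{C}=\frac{2\vartheta(\vartheta-1)}{2N+\nu-2\vartheta}.$$
Therefore (22) holds for large $N$ provided that
$$N\Theta=o(\hat C),\qquad C=O(\hat C),\qquad \vartheta=o(N+\nu)\ \text{ when }\nu>0. \tag{23}$$

**Low frequencies, $\omega\le N^{7/4}$.** Let $x_1=\max\{x_c,\,1+N^{-7/8}\}$. For $x\ge x_1$ we have $\Theta=O(N^{7/8})$, $G=1-o(1)$ and $S\ge N^2/2$. So (23) holds, and (Out) gives
$$j(x_1)\le\vartheta-2N/3<-N/2.$$

This contradicts (20), once we verify $\omega^2u\le C$ for $x_c\le x\le1+N^{-7/8}$. In that range $\omega^2u\le3N^{7/8}m$. For $\nu>0$, Eq. (4) gives $C\ge2m(N-\vartheta)$, and otherwise $C\ge2(N-1)m$. This suffices unless $\nu>0$ and $\vartheta>N-2N^{7/8}$.

In that remaining case, $\mathcal D=\xi+r_+^2+s^2=(1+o(1))/N$. Since $r_+^2>1/n$, we get $\xi+s^2=o(1/N)$. Then $u\le3/N$, while (19) gives
$$C\ge\frac{\nu^2}9=\frac{\omega^2r_c^4}{9s^2}\gg\frac{\omega^2}N.$$

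**High frequencies, $\omega\ge N^{7/4}$.** For $\nu>0$ we have $s\ge N^{7/4}/(n\nu)$. Hence $\vartheta\le\min\{n,\,1+n^2\nu^2N^{-7/2}\}$. Separating $\nu\le N^{9/8}$ from $\nu>N^{9/8}$ gives $\vartheta=o(N+\nu)$.

In every sector, therefore,
$$C\ge(1-o(1))(2Nm+mL)\ge N^{11/4}.$$
So (23) holds for all $x\ge x_c$, and (Out) gives $j\le\vartheta-2N/3<N$ there. On the other hand, $j(x_c)>-N/2$ by (20).

The real part of the Riccati equation associated with (10) gives
$$2G\,\dot j\ge C-\omega^2u-Gj^2-2\big[(N-\vartheta)G+\dot G\big]j. \tag{24}$$
Consider the interval $0\le\eta\le x_cG_c/(8N)$, where $G_c=G(x_c)$. Its length in $\log x$ is at least $G_c/(16N)$, and $G\le2G_c$ on it by (1).

Using $x_c\le nr_c^2$ and $\Delta\ge x_cG_c$, we find $u\le r_c^2/5$ on this interval. Thus $\omega^2u\le mL/5\le C/4$. While $|j|\le N$, the terms of (24) containing $j$ are $O(N^2)$, so $\dot j\ge N^{11/4}/(8G_c)$.

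Across the interval, $j$ would then increase by at least $N^{7/4}/128$. This contradicts $-N/2<j<N$ for large $N$. Real-frequency modes are now excluded in both cases (i) and (ii).

## 6 Absence of growing modes

We use continuity in the rotation parameter, as Hartle and Wilkins did for Kerr black holes [22]. Fix a harmonic sector, and let $a$ vary in $[0,a_1]$, where $a_1$ satisfies (i) or (ii).

Let $\mathcal J(\omega,a)$ be the product, over the roots of $f$, of the Wronskians of the ingoing and outgoing solutions of (6). In a transverse sector, use the Wronskian for (10). The system (6) is regular at $a=0$, and $\mathcal J$ is symmetric in the roots. Hence $\mathcal J$ is holomorphic for $\operatorname{Im}\omega>0$, and jointly continuous for $\operatorname{Im}\omega\ge0$, $\omega\ne0$. By Sec. 5 it has no real zeros.

**Large frequencies.** Let $a>0$, and suppose $\mathcal J=0$ at some $\omega$ with $\operatorname{Im}\omega>0$. By Sec. 4.2 there is a Maxwell mode. The normal to the slices of constant $t$ is proportional to
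$$\mathbf n=\partial_t+\Omega\,\partial_\psi,\qquad \Omega=\frac{\mu a}{X+\mu a^2}.$$
Since $\omega\ne m\Omega$, we can impose the gauge $A(\mathbf n)=0$. Then
$$\iota_{\mathbf n}F=-i(\omega-M)A,\qquad MA=m\Omega A+iA(\partial_\psi)\,d\Omega .$$
In the spatial metric, $M$ is bounded pointwise by a constant $M_0$, uniformly for $a\in[0,a_1]$.

Pair Maxwell's equations with $\bar A$ and integrate over a slice $\Sigma$. The boundary terms vanish, because the mode decays exponentially at infinity and carries a positive power of $\xi$ at the horizon. With $\alpha$ the lapse, we obtain
$$\int_\Sigma\alpha^{-1}\big[\omega^2|A|^2-2\omega\operatorname{Re}(\bar A\cdot MA)+|MA|^2\big]=\int_\Sigma\alpha\,|d_\Sigma A|^2 .$$
This is a real quadratic equation with the nonreal root $\omega$. The product of its roots gives $|\omega|\le M_0$.

**Small frequencies.** At $\omega=0$, the roots of $f$ are simple and belong to $\{0,\ l,\ -l-2N\}$. For the nonzero roots, $s=aL/\nu$ has a real limit, and we use (10). We also use (10) in transverse sectors.

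For the root tending to zero, both $\omega s$ and $\nu/\omega$ have real limits. Here we use the equation for $\tilde U=x^NU$:
$$\hat B\Big(\frac{\tilde U_\tau}{\hat B}\Big)_\tau+\Big[\frac{K^2}{r^2}-G\Big(\nu^2+\frac{a^2L^2}{r^2}\Big)-\gamma\frac{\hat B_\tau}{\hat B}\Big]\tilde U=0,\qquad \hat B=x^N+\frac{\mu\nu^2}{\omega^2x}. \tag{25}$$

In the tortoise coordinate $r_*=\int\sqrt x\,d\tau$, each of these equations has the following normal form at large $r_*$:
$$y_{r_*r_*}+\Big[\omega^2-\frac{\varrho^2-1/4}{r_*^2}+O\big(r_*^{-3}+|\omega|r_*^{-2}\big)\Big]y=0,\qquad \varrho\in\{l+N,\ l+N\pm1\}.$$
Apply the usual Volterra iteration about $\omega^\varrho\sqrt{r_*}\,H^{(1)}_\varrho(\omega r_*)$, whose relative kernel is $O\big(r_*/(1+|\omega|r_*)\big)$. It shows that the normalized outgoing solution tends to the real decaying static solution as $\omega\to0$ with $\operatorname{Im}\omega\ge0$. The convergence is uniform in $a$.

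The limiting Wronskian does not vanish. If $am\ne0$, the ingoing solution has nonzero flux, whereas a real solution has none. If $am=0$, the zeroth-order coefficient of the static equation is negative, so the regular solution cannot decay. The cases are:

- In (25), the coefficient is $-l(l+2N)G$.
- In (10), it is $-G\,[l(l+2N)-2\gamma\vartheta]$. This is negative for $\gamma=-l-2N$. For $\gamma=l$, we have either $a=0$ and $\vartheta=1$, or $m=0$, $l\ge2$ and $\vartheta<n$.
- In a transverse sector, it is $-G(m^2+\Lambda)$.

By compactness in $a$, the function $\mathcal J$ has no zeros in a fixed punctured half-disc about $\omega=0$.

**Conclusion.** At $a=0$, the coefficient in (10) or (25) is $\omega^2x$ minus $G$ times a positive constant. Integration by parts then excludes $\operatorname{Im}\omega>0$.

For $a\in[0,a_1]$, the zeros of $\mathcal J$ in the upper half-plane stay away from zero, from infinity and from the real axis. By the argument principle their number does not depend on $a$. It is therefore zero, which proves the stability statement.

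## 7 Discussion

The coupled vector equations of [4] have been decoupled for all harmonics, all nonzero frequencies and all odd dimensions. The master equations lead to mode stability for $a\le r_+$ when $D\ge7$, and for every subextremal black hole when $D$ is large. No integral transformation is needed. At a superradiant frequency, the horizon and infinity impose incompatible signs on the slope of $|Z|$ inside the potential barrier.

The stability result has limits. It does not cover $D=5$. It also leaves open the range $1/2<a^2<N/(N+1)$ for the finitely many odd dimensions $7\le D<D_0$. We have not computed $D_0$, and the value given by our estimates would be very large. Closing this gap requires sharper versions of the bounds in Secs. 5.3 and 5.4; the argument of Sec. 6 holds in the entire subextremal range. Stationary fields and extremal black holes are also outside our statement.

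It would be interesting to apply (12) to the separated gravitational equations of [13]. The instabilities found in [18] suggest that its hypotheses must then fail for some polarizations, and the way they fail may locate the onset of instability.
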